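\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}
\newtheorem{example}{Example}
\newtheorem{open}{Open}
\renewcommand{\vec}[1]{\mathbf{#1}}

\title{The Convergence Time of Balanced Bidding in Position Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a generalized second price auction, advertisers compete for slots of different quality and may revise their bids at any time. Balanced bidding is the standard best response rule for this auction. It has been known since 2007 that when a random bidder updates at each step, the bids converge with probability one to an equilibrium with VCG payments. The known bound on the expected time is doubly exponential in the number $k$ of slots, which left open whether convergence takes polynomial time.

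We show that it does not. There are auctions with polynomially bounded parameters in which the dynamic, started from truth-telling, avoids every $1.05$-approximate equilibrium for $2^{\Omega(k)}$ steps with overwhelming probability. We also show that from any profile some sequence of polynomially many updates reaches the equilibrium, which improves the upper bound on the expected time to a single exponential. Both proofs track one price that moves monotonically along the best responses.
\end{abstract}

\section{Introduction}

An equilibrium is a useful prediction for a market when the participants can find it on their own. Sponsored search is a natural place to ask whether they can. The same auction is run again and again, truthful bidding is not optimal, and advertisers keep adjusting their bids in reaction to each other.

The usual model is the generalized second price (GSP) auction \cite{EOS07,Var07}. Slots are awarded in order of the bids, and each winner pays the next bid per click. Among its many equilibria there is a distinguished one, in which the allocation is efficient and the payments are those of the VCG mechanism.

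Cary et al.\ \cite{CDE07,CDE08} gave this equilibrium a dynamic foundation. Under their \emph{balanced bidding} rule, a bidder picks its favorite slot at the current prices. It then bids the amount at which it would be equally happy to win the next better slot and pay its own bid. The VCG equilibrium is the only fixed point of this rule. The dynamic can cycle if the order of updates is chosen badly, but it converges with probability one if the order is random.

Their proof exhibits a convergent sequence of updates, of length exponential in the number of slots, and waits until chance produces it. The resulting bound on the expected time is doubly exponential, and to our knowledge it has not been improved. Since the point of the dynamic is to explain how the equilibrium arises, one would like to know: \emph{does random balanced bidding converge in polynomial time?}

Our upper bound borrows the idea of a monotone price from the work of Br\^anzei and Filos-Ratsikas \cite{BF17} on multi-unit markets. They show that best responses from truth-telling converge by using the market price as a potential: it moves in one direction only, while an invariant describes the buyers on either side of it. They also show that buyers who leapfrog each other can drag this price through a long sequence of small steps. A position auction has $k$ prices and they can move in both directions. We will nevertheless isolate a single monotone price in each of our arguments.

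\subsection{Our Results}

There are $k$ slots with click-through rates $\theta_1>\dots>\theta_k>0$, and $n>k$ bidders with values $v_1>\dots>v_n\ge 0$. Our main result answers the question in the negative.

\begin{theorem}[Lower bound on convergence time]\label{thm:main}
There is a constant $c>0$ such that for all large $k$ there is an auction with $k$ slots and $k+1$ bidders with the following property. If the random dynamic starts from truth-telling, then with probability at least $1-2^{-ck}$ none of its first $2^{ck}$ profiles is a $1.05$-approximate equilibrium.

In this auction $\theta_1/\theta_k\le 3$ and all values are $O(k^6)$. With $\theta_k=1$, any two values and any two click-through rates differ by $\Omega(k^{-7})$.
\end{theorem}

\noindent Thus even a pseudo-polynomial bound is impossible. The delay also occurs when the slots are far apart in quality, and then the bids can stay very far from equilibrium.

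\begin{theorem}[Well separated slots]\label{thm:separated}
The first paragraph of Theorem \ref{thm:main} also holds, with $2^k$ in place of $1.05$, for auctions in which $\theta_s\ge 2\theta_{s+1}$ for all $s<k$ and all numbers have polynomially many bits.
\end{theorem}

\noindent In the markets of \cite{BF17}, convergence from truth-telling holds for every order of updates. Here the order is decisive.

\begin{theorem}[Round-robin orders]\label{thm:rr}
Start from truth-telling. The order $n,n-1,\dots,1$ reaches the VCG equilibrium in one round in every auction. The order $1,2,\dots,n$, repeated forever, never reaches a $1.05$-approximate equilibrium in the auction of Theorem \ref{thm:main}.
\end{theorem}

On the positive side, short convergent sequences exist from every starting point. Let $\theta_0=2\theta_1$ and
\[
\gamma=\max_{1\le s\le k}\frac{\theta_s}{\theta_{s-1}},\qquad \Delta=v_k-v_{k+1},\qquad
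T=1+\left\lceil\frac{\ln\big(\theta_1v_1/(\theta_k\Delta)\big)}{\ln(1/\gamma)}\right\rceil .
\]
The number $T$ is polynomial in $1/(1-\gamma)$ and the length of the input. A logarithmic term of this kind also appears in the bounds of \cite{CDE07}.

\begin{theorem}[Convergence]\label{thm:upper}
Let $L=8k^2T$. From any profile, the bidders can be activated so that the VCG equilibrium is reached within $2n+L$ steps. The random dynamic reaches it in an expected number of steps at most $2n(1+\ln n)+L\,n^{L}$.
\end{theorem}

\noindent In both of our hard families $T$ is polynomial in $k$. So when $n$ and $T$ are polynomially bounded, the worst-case expected convergence time lies between $2^{\Omega(k)}$ and $2^{\mathrm{poly}(k)}$.

\subsection{Related work}

The closest work is that of Cary et al.\ \cite{CDE07,CDE08}, whose model we use. Besides the results above, they prove convergence for two slots, give cycles for three slots, and show that a restricted rule, which forbids aiming at a better slot than the current one, converges under simultaneous updates (see also \cite{CDE14}). The same response function was studied under the name forward-looking by Bu, Deng, and Qi \cite{BDQ08} and by Bu, Liang, and Qi \cite{BLQ10}, who also prove convergence of several adjustment schemes, including a randomized one. Nisan et al.\ \cite{NSVZ11} study whether repeated best response in GSP is incentive compatible. We know of no earlier superpolynomial lower bound for the random dynamic.

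The first stage of our convergence proof, and the plan of stabilizing the slots from the bottom, follow \cite{CDE07}. Inserting one agent at a time and repairing the outcome by a chain of displacements goes back to Roth and Vande Vate \cite{RV90}. What is new is a schedule under which one price never falls, in analogy with the potential argument of \cite{BF17}. We use no theorem of \cite{BF17} as a black box.

The contrast between short convergent sequences and slow random ones was established for stable matching by Ackermann et al.\ \cite{AGMRV11}. For item bidding, best responses can take exponentially long \cite{CKS08} and yet give good welfare quickly \cite{DK17}. Our hard instances produce slow climbs of the price followed by crashes. These resemble the Edgeworth cycles of Maskin and Tirole \cite{MT88} and the sawtooth patterns that Edelman and Ostrovsky \cite{EO07} observed in first price keyword auctions.

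\section{Model and Preliminaries}\label{sec:model}

Each bidder $i$ submits a bid $b_i\ge0$. The $s$-th highest bidder, for $s\le k$, receives slot $s$ and has utility $\theta_s(v_i-p)$, where $p$ is the next highest bid. The other bidders have utility $0$. Ties are broken arbitrarily. The \emph{truth-telling profile} is $\vec b=\vec v$. A profile is an \emph{$\alpha$-approximate equilibrium} if no bidder can obtain more than $\alpha$ times its utility by changing its bid. The case $\alpha=1$ is a pure Nash equilibrium.

It is convenient to count slots from the bottom. Slot $k-r$ has \emph{rank} $r$, and we write $\rho_r=\theta_{k-r}$ for $0\le r\le k$. For a given bidder, the \emph{price} $q_r$ of rank $r$ is the $(k-r)$-th highest of the other bids. Thus $q_0\le\dots\le q_{k-1}$.

\medskip\noindent\textbf{Balanced Bidding:} An activated bidder with value $w$ bids $w$ if $w\le q_0$. Otherwise it \emph{targets} a rank $r\le k-1$ that maximizes $\rho_r(w-q_r)$, and places the bid $b$ defined by
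\[
\rho_{r+1}(w-b)=\rho_r(w-q_r).
\]
All our results hold however ties between targets are resolved. In the \emph{random dynamic}, one bidder is activated per step, independently and uniformly.

A bid placed by the rule never exceeds the value. If rank $r$ is targeted, then
\begin{equation}\label{eq:basic}
q_r<b,\qquad w-b\le\gamma\,(w-q_r),\qquad\text{and}\qquad b\le q_{r+1}\ \text{ if } r\le k-2 .
\end{equation}
The last inequality holds because rank $r+1$ is not preferred to rank $r$. We also use \emph{single crossing}: for $r<r'$ and fixed prices, $\rho_{r'}(w-q_{r'})-\rho_r(w-q_r)$ is strictly increasing in $w$.

\medskip\noindent\textbf{The VCG Equilibrium:} This is the profile $\vec b^*$ given by $b_i^*=v_i$ for $i>k$, and by $\theta_{i-1}(v_i-b_i^*)=\theta_i(v_i-b_{i+1}^*)$ for $i\le k$. It is a pure Nash equilibrium and the unique fixed point of the rule \cite{EOS07,CDE07}.

\begin{example}[Prices are not monotone]
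Take three slots with rates $4,2,1$. Carol, Alice, Bob, and Dan have values $12,10,8,0$ and start by bidding them. If Alice is activated, she targets the last slot and bids $5$. If Bob is next, he also targets the last slot and bids $4$. This pushes Alice's bid up one position, where it makes the top slot cheap. When activated again, Alice targets the middle slot and bids $7$. The price paid for the top slot has taken the values $10,8,5,7$.
\end{example}

\section{Dynamics}\label{sec:dynamics}

In this section we prove Theorem \ref{thm:upper}. We call $1,\dots,k$ the \emph{strong} bidders. Let $F$ be a set of strong bidders with values $w_1<\dots<w_f$. The \emph{ladder} of $F$ is the sequence
\[
\lambda_0=v_{k+1},\qquad \rho_t(w_t-\lambda_t)=\rho_{t-1}(w_t-\lambda_{t-1})\quad(1\le t\le f).
\]
The ladder of all the strong bidders consists of the bids $b^*_{k+1},b^*_k,\dots,b^*_1$.

\begin{lemma}\label{lem:ladder}
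Let $1\le t\le f$.
\begin{enumerate}
\item[(a)] We have $\lambda_{t-1}<\lambda_t<w_t$.
\item[(b)] Over $0\le r\le f$, the quantity $\rho_r(w_t-\lambda_r)$ is maximized exactly at $r\in\{t-1,t\}$.
\item[(c)] Suppose the bidder with value $w_t$ faces prices $q_r=\lambda_r$ for $r<t$ and $q_r>\lambda_r$ for $t\le r<f$. Then $t-1$ is its unique best rank among $0,\dots,f-1$, and if it targets this rank it bids $\lambda_t$.
\end{enumerate}
\end{lemma}
\begin{proof}
The number $\lambda_t$ is a strict convex combination of $\lambda_{t-1}$ and $w_t$, so (a) follows by induction. For every $w$,
\[
\rho_r(w-\lambda_r)-\rho_{r-1}(w-\lambda_{r-1})=(\rho_r-\rho_{r-1})(w-w_r).
\]
This gives (b), and (c) follows from (b).
\end{proof}

Part (c), applied to the set of all strong bidders, has two consequences.

\begin{observation}\label{obs:stay}
If bidders $1,\dots,k+1$ bid as in $\vec b^*$ and the others bid at most their values, then any activated bidder $i$ bids $b_i^*$. Also, if the bidders are activated in the order $n,\dots,1$ from truth-telling, then each bidder $i$ bids $b_i^*$.
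\end{observation}

For a general starting profile we maintain the following invariant.

\begin{definition}
A set $F$ of strong bidders is \emph{settled} if its members bid $\lambda_1,\dots,\lambda_f$ in increasing order of value, and all the other strong bidders bid at least $\lambda_f$. These other bidders form the \emph{pool}. The lowest bid in the pool is the \emph{level}.
\end{definition}

The settled set will both grow and shrink, but the level will never fall.

\begin{lemma}\label{lem:schedule}
Suppose bidders $k+2,\dots,n$ bid at most their values. Then at most $8k^2T$ adaptively chosen activations bring bidders $1,\dots,k+1$ to their bids in $\vec b^*$.
\end{lemma}
\begin{proof}
\emph{Stage 1.} While some strong bidder bids at most $v_{k+1}$, let $j$ be a strong bidder with the lowest bid, and activate $k+1$ and then $j$. Bidder $k+1$ faces $q_0\ge b_j$, so its new bid is at least $b_j$. Then $j$ faces $q_0\ge b_j$ as well, so its activation multiplies $v_j-b_j$ by at most $\gamma$. Whenever $j$ is selected we have $\Delta\le v_j-b_j\le v_1$. Hence each strong bidder is selected at most $T$ times.

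Now activate $k+1$ once more, so that it bids $v_{k+1}$. From here on only strong bidders are activated. They keep bidding above $v_{k+1}$, and each of them faces $q_0=v_{k+1}$.

\medskip\noindent\emph{Stage 2.} Start from the settled set $F=\emptyset$ and repeat the following until the pool is empty. Let $\ell$ be the level and $x$ a pool member bidding $\ell$. Activate the bidder with the highest value in $F\cup\{x\}$. Let $w'_1<\dots<w'_{f+1}$ be the values in $F\cup\{x\}$ and let $\lambda'$ be its ladder.

\medskip\noindent\emph{Case 1: The activated bidder is $x$.} It faces $\lambda_0,\dots,\lambda_f$, followed by the other pool bids. By Lemma \ref{lem:ladder}(c), it targets rank $f$ or a higher rank. If it targets $f$, it bids $\lambda'_{f+1}$, which by \eqref{eq:basic} is at most every remaining pool bid. Then $F\cup\{x\}$ is settled. Otherwise it targets a rank priced by a pool bid. We call this a \emph{jump}. The set $F$ stays settled.

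\medskip\noindent\emph{Case 2: The activated bidder is the member of $F$ with value $w_f$.} It faces $\lambda_0,\dots,\lambda_{f-1}$, followed by the pool bids $\ell=q_f\le\dots\le q_{k-1}$. If it targets a rank $r\ge f$, we again call this a jump. We move the bidder to the pool, and the rest of $F$ is settled. Otherwise it targets $f-1$ and repeats its bid, and we learn that
\begin{equation}\label{eq:test}
\rho_r(w_f-q_r)\le\rho_{f-1}(w_f-\lambda_{f-1})\qquad\text{for all } r\ge f+1 .
\end{equation}
In this event we insert $x$ into $F$. Let $w'_j$ be the value of $x$, so $j\le f$. Then $\lambda'_r=\lambda_r$ for $r<j$. For $j\le r\le f$ we have $w'_r<w_r$, and so $\lambda'_r<\lambda_r$.

Activate the bidders with values $w'_j,\dots,w'_{f+1}$ in this order. We claim that the one with value $w'_t$ bids $\lambda'_t$. By induction, it faces the prices
\[
\lambda'_0,\dots,\lambda'_{t-1},\quad \lambda_t,\dots,\lambda_f,\quad q_{f+1},\dots,q_{k-1}.
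\]
By Lemma \ref{lem:ladder}(c), its unique best rank among $0,\dots,f$ is $t-1$. For $r\ge f+1$,
\[
\rho_r(w'_t-q_r)\le\rho_{f-1}(w'_t-\lambda_{f-1})\le\rho_{f-1}(w'_t-\lambda'_{f-1})\le\rho_{t-1}(w'_t-\lambda'_{t-1}).
\]
The first inequality follows from \eqref{eq:test} and single crossing, and is strict if $t\le f$. The last follows from Lemma \ref{lem:ladder}(b), and is strict if $t=f+1$. This proves the claim. By \eqref{eq:basic}, the final bid $\lambda'_{f+1}$ is at most every remaining pool bid, so $F\cup\{x\}$ is settled.

\medskip\noindent\emph{Counting the steps.} Each iteration either removes a lowest bid from the pool, or is a jump, which places a bid above the level. So the level never decreases.

Suppose a bidder with value $w$ jumps at level $\ell$ to rank $r$, and bids $b$. Since $q_r\ge\ell$, we have $w-b\le\gamma(w-\ell)$. This bidder cannot move again before it is chosen as $x$, and at that moment the level equals $b$. Hence $w-\ell$ is multiplied by at most $\gamma$ from one of its jumps to the next. At any jump, rank $r$ is at least as good as rank $0$, so
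\[
v_1\ \ge\ w-\ell\ \ge\ w-q_r\ \ge\ \frac{\rho_0}{\rho_r}(w-v_{k+1})\ \ge\ \frac{\theta_k\Delta}{\theta_1}.
\]
Therefore each bidder jumps at most $T$ times.

A jump decreases $|F|$ by at most one, and every other iteration increases it by one. So there are at most $k+kT$ other iterations, each with at most $k+1$ activations. The total over both stages is at most $(2kT+1)+kT+(k+1)(k+kT)\le 8k^2T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Activate bidders $k+2,\dots,n$ once, after which they never bid above their values. Then apply Lemma \ref{lem:schedule}, and activate $k+2,\dots,n$ once more. By Observation \ref{obs:stay}, the result is $\vec b^*$.

In the random dynamic, the first and last of these three parts each take at most $n(1+\ln n)$ steps in expectation, by the coupon collector bound. In between, each block of $L$ steps follows the schedule of Lemma \ref{lem:schedule} with probability at least $n^{-L}$, whatever the past. Observation \ref{obs:stay} shows that its effect is permanent.
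\end{proof}

\section{Lower Bound on Convergence Time}\label{sec:lower}

We construct an auction in which the bids go around a cycle of four phases. First, bidders leave the expensive slots and undercut each other at the bottom. The low bids pile up and make all the better slots cheap, so the high bids collapse. The bids then bunch together. Finally the bidders leapfrog each other, raising the price in small steps until the bottom slot is attractive again.

The analysis is deterministic, given three properties of the order of activations. The proofs of Lemmas \ref{lem:step} and \ref{lem:random} are calculations, and are given in Appendix \ref{app:lower}.

\subsection{The Auction}

Let $m=k-1\ge 5\cdot10^5$, and set
\[
R=\lfloor m/10^5\rfloor,\quad N=m^2,\quad M=400N,\quad B=mMN,\quad A=RB,\quad a=96R .
\]
The quality of the slots increases in large steps at the bottom, medium steps in the middle, and one small step at the top. Define
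\[
d(r)=\begin{cases}B,&0\le r<a,\\ M,&a\le r\le m-2,\\ 1,&r=m-1,\end{cases}
\qquad S(r)=\sum_{j<r}d(j),\qquad Z=S(m-1).
\]
Note that $S(a)=96A$, that $Z-M/2\ge96A$, and that $S(m)=Z+1\le 97A$.

Fix any $\kappa>0$. The click-through rates are $\rho_r=e^{\kappa S(r)}$ for $0\le r\le m$. There are $m+2$ bidders:
\begin{itemize}
\item $m$ \emph{contenders}, with arbitrary distinct values in $[1,1+\epsilon]$, where $\epsilon=(1-e^{-\kappa})e^{-6\kappa A}/\rho_m$;
\item an \emph{anchor} with value $V=5/(1-e^{-\kappa})$;
\item a \emph{dummy} with value $0$.
\end{itemize}
The zero value is only a normalization, since adding a constant to all values and bids does not affect the dynamic.

We start from truth-telling. The dummy always bids $0$, and contenders always bid in $(0,2)$. The anchor always targets the best slot, because $\rho_m(V-2)>\rho_{m-1}V$, so it always bids at least $V/2>2$. Thus a contender only targets ranks $0,\dots,m-1$. It faces $q_0=0$, and $q_r$ is the $r$-th lowest bid of the other contenders. From now on we ignore the activations of the anchor and the dummy, and ``bid'' means a contender's bid.

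The \emph{height} of a bid or price $b$ is $-\frac1\kappa\ln(1-b)$ if $b<1$, and $\infty$ otherwise. For an activated contender, let $z_r$ be the height of $q_r$, and define the \emph{score} of rank $r$ as
\[
g(r)=S(r)-z_r .
\]
In particular $g(0)=0$. Up to an error of one unit, a contender maximizes the score and bids one step above the price.

\begin{lemma}\label{lem:step}
Suppose a contender targets rank $r$ and places a bid of height $z'$. Then for all $0\le j\le m-1$:
\begin{enumerate}
\item[(a)] $g(r)\ge g(j)-1$;
\item[(b)] $z_r+d(r)\le z'\le z_r+d(r)+1$;
\item[(c)] $z'\le z_{r+1}$ if $r\le m-2$;
\item[(d)] $z'\le S(m)-g(j)+2$.
\end{enumerate}
\end{lemma}

A \emph{top step} is a step that targets rank $m-1$. It places a bid between $1$ and $2$ units above the highest other bid. No other step places a bid above the highest other bid. So the greatest height, denoted $H$, increases by at most $2$ per step.

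Let $y_1\le\dots\le y_m$ be the heights of all the bids. We call a profile \emph{unbalanced} if for some $1\le r\le m-1$,
\[
y_{r+1}\le S(r)-6A\qquad\text{or}\qquad y_r\ge S(r)+6A .
\]

\begin{lemma}\label{lem:far}
An unbalanced profile is not an $e^{5\kappa A}$-approximate equilibrium.
\end{lemma}
\begin{proof}
We use $2-e^{-\kappa}<e^{\kappa}\le e^{\kappa A}$. In the first case, the contender holding rank $0$ has utility at most $1+\epsilon<e^{\kappa A}$. By bidding just above the bid of height $y_{r+1}$, it gets rank at least $r$ at that price. This gives it utility at least $e^{6\kappa A}$.

In the second case, the contender holding rank $r$ pays a price $q$ of height $y_r$. Its utility is at most
\[
\rho_r(1-q)+\rho_m\epsilon\le(2-e^{-\kappa})e^{-6\kappa A}<e^{-5\kappa A}.
\]
By placing the lowest positive bid, it gets rank $0$ for free and utility at least $1$.
\end{proof}

\subsection{Regular Orders}

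In a block of consecutive activations, a \emph{repeat} is an activation of a contender who was activated earlier in the block. A pair of consecutive activations is a \emph{descent} if the second contender has a lower value than the first.

\begin{definition}
A finite sequence of contenders is \emph{regular} if:
\begin{enumerate}
\item[(R1)] every block of length $N$ contains every contender;
\item[(R2)] every block of length at most $102R$ contains at most $R$ repeats;
\item[(R3)] when any block of length $100R$ is cut into $50R$ consecutive pairs, at least $20R$ of the pairs are descents.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:random}
A uniformly random sequence of $K$ contenders is regular with probability at least $1-3K\,2^{-R}$.
\end{lemma}

\subsection{The Cycle}

\begin{theorem}\label{thm:cycle}
Activate the contenders according to a regular sequence of length $K$, starting from truth-telling. Then the profile after $t$ steps is unbalanced for every $t\le K-100R$.
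\end{theorem}
\begin{proof}
Call a time $t\le K-100R$ \emph{primed} if
\begin{enumerate}
\item[(P1)] every bid has height at least $Z-M/2$, and
\item[(P2)] some contender with a bid of height at least $Z-2R-1$ is not activated in the next $100R$ steps.
\end{enumerate}
Time $0$ is primed, since all heights are infinite and $m>100R$. We follow the dynamic from a primed time through four phases. We show that every profile on the way is unbalanced, and that the time at which the fourth phase ends is primed again, unless it exceeds $K-100R$. If the sequence runs out during Phase 2, 3, or 4, the arguments apply to the part that was executed.

\medskip\noindent\emph{Phase 1: Undercutting.} This phase consists of the next $100R$ steps. Call a bid \emph{low} if it was placed in this phase by a step other than a top step. Call all the other bids \emph{high}.

By (P2) and Lemma \ref{lem:step}(b,d), a top step in this phase places a bid with height in $[Z-2R,Z+3]$. Together with (P1), this shows that every high bid has height at least $Z-M/2\ge96A$. Any other step targets a rank $r\le m-2$ with $g(r)\ge-1$, so
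\begin{equation}\label{eq:lowprice}
z_r\le S(m-2)+1<Z-M/2 .
\end{equation}
For such a step, the prices $q_1,\dots,q_r$ are therefore all low bids.

Let $h$ be the greatest height of a low bid placed so far, with $h=0$ initially. By \eqref{eq:lowprice} and Lemma \ref{lem:step}(b), one step raises $h$ by at most $B+1$.

We claim that \emph{in a descent whose second step is not a repeat within the phase, at most one of the two steps raises $h$.} Let $x$ and $x'$ be the two contenders. Suppose $x$ raises $h$ by targeting rank $r$ and bidding $b$. Then $b$ is strictly above all the other low bids. The bid of $x'$ is high, so it is not among the $r$ lowest bids that $x$ faced. By \eqref{eq:basic}, contender $x'$ thus faces the same prices as $x$ did for ranks $0,\dots,r$, and it faces the price $b$ for rank $r+1$. There are three possibilities for its target.
\begin{itemize}
\item It cannot target $r+1$. At these prices $x$ is indifferent between ranks $r$ and $r+1$, so by single crossing $x'$ strictly prefers $r$.
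\item If it targets a rank at most $r$, it bids at most $b$ by Lemma \ref{lem:step}(c).
\item If it targets a rank above $r+1$, the price is a high bid, so this is a top step by \eqref{eq:lowprice}.
\end{itemize}
In no case does $h$ increase, which proves the claim.

By (R2) and (R3), the claim applies to at least $19R$ disjoint pairs. So at most $81R$ steps raise $h$, and throughout the phase
\[
h\le81R(B+1)\le82A .
\]
It follows that every profile of the phase, including the initial one, is unbalanced. Indeed, if there are more than $89R$ low bids, then $y_{89R+1}\le82A\le S(89R)-6A$. Otherwise $y_{89R+1}\ge96A\ge S(89R+1)+6A$.

Finally we count the low bids at the end of the phase. By (R2), at least $99R$ distinct contenders were activated. Two standing bids placed by top steps differ in height by at least $1$. Hence at most $2R+4$ of these contenders made a top step as their last step. This leaves at least $97R-4\ge a+1$ low bids, so $y_{a+1}\le82A$.

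\medskip\noindent\emph{Phase 2: Collapse.} This phase consists of the next $N$ steps. An activated contender faces $z_a\le y_{a+1}$. By Lemma \ref{lem:step}(d) with $j=a$, its new bid has height at most
\[
y_{a+1}+S(m)-S(a)+2\le y_{a+1}+mM .
\]
At least $a$ other bids have height at most $y_{a+1}$, so the step increases $y_{a+1}$ by at most $mM$. Therefore $y_{a+1}$, and the height of every bid placed in the phase, remain at most $82A+NmM\le83A$. The profiles are unbalanced because $S(a)=96A$. By (R1), at the end of the phase $H\le83A$.

\medskip\noindent\emph{Phase 3: Bunching.} This phase ends with the first top step after which $H-y_1\le M/2+2$. We claim that it lasts at most $A/2$ steps.

During that many steps $H\le84A$, so the profiles are unbalanced. Also $g(m-1)\ge12A$, so rank $0$ is never targeted and $y_1$ never decreases. Cut the $A/2$ steps into $A/(2N)$ rounds of length $N$; this number is an integer. Consider a round in which the phase does not end, and let $\mu$ be the value of $y_1$ at its start.
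\begin{itemize}
\item A top step must face a price of height above $\mu+M/2$. Otherwise all heights would lie in $[\mu,\mu+M/2+2]$ after it, and the phase would end.
\item Any other step targets a rank $1\le r\le m-2$, and bids at height at least $\mu+M$.
\end{itemize}
By (R1), the round increases $y_1$ by at least $M/2$. If this happened in all the rounds, we would get $y_1\ge AM/(4N)=100A>H$. This proves the claim. In particular, the phase ends with $H\le84A$.

\medskip\noindent\emph{Phase 4: Leapfrogging.} This phase continues until just before the next step that targets rank $0$. We show by induction that it consists of top steps only.

Suppose this is so up to now, and recall that Phase 3 also ended with a top step. After each of these steps, the activated contender holds the highest bid. A contender who is activated twice in a row repeats its bid, and any other step raises $H$ by between $1$ and $2$. So $H$ and $y_1$ have not decreased. During the first $N$ steps of the phase this gives $H-y_1\le M/2+2+2N$. Afterwards, (R1) gives $H-y_1\le2N$. In both cases $H-y_1\le M-2$. Hence the next contender has
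\[
g(m-1)-g(r)\ge M-(H-y_1)\ge2\qquad\text{for all }1\le r\le m-2 .
\]
By Lemma \ref{lem:step}(a), it either makes a top step or targets rank $0$. This completes the induction.

The profiles of this phase are unbalanced. If $y_1\le48A$, then $y_{a+1}\le48A+M\le S(a)-6A$. Otherwise $y_1\ge S(1)+6A$.

Now suppose the phase ends at a time $t\le K-100R$. The next contender targets rank $0$, so it has $g(m-1)\le1$, and thus $H\ge Z-1$. The phase began with $H\le84A$, so it has lasted at least $(12A-1)/2\ge N$ steps. Therefore $y_1\ge Z-1-2N\ge Z-M/2$, which is (P1).

The last $R+1$ steps of the phase placed bids of height at least $Z-1-2R$. Apply (R2) to the block formed by these steps and the next $100R$ steps. Each of the $R+1$ steps whose contender appears again later in the block accounts for a different repeat. So the contender of one of them does not appear again, which is (P2). Thus $t$ is primed.
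\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:separated}]
In the random dynamic, the activations of contenders form a sequence of independent uniform choices. Let $K=\lceil2^{R/2}\rceil+100R$. By Lemma \ref{lem:random}, the first $K$ of them are regular with probability $1-2^{-\Omega(k)}$. The first $2^{R/2}$ steps of the dynamic contain at most $2^{R/2}$ activations of contenders. By Theorem \ref{thm:cycle} and Lemma \ref{lem:far}, none of the resulting profiles is an $e^{5\kappa A}$-approximate equilibrium.

It remains to choose $\kappa$. Space the values of the contenders evenly, and note that $A=\Theta(k^6)$.

For Theorem \ref{thm:main}, take $e^\kappa=1+1/(100A)$. Then $e^{5\kappa A}>1.05$ and $\rho_m\le e^{0.97}<3$. Moreover $V=O(A)$, the rates differ by $\Omega(1/A)$, and the values differ by at least $\epsilon/m=\Omega(1/(mA))$.

For Theorem \ref{thm:separated}, take $e^\kappa=2$. Then consecutive rates differ by a factor of at least $2$, all numbers have $O(A)$ bits, and $e^{5\kappa A}\ge2^k$.
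\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rr}]
The first statement is part of Observation \ref{obs:stay}. For the second, the contenders are activated cyclically in decreasing order of value, so (R1) holds. A block of length at most $102R$ has no repeats, and all but at most one of its pairs are descents. Hence every prefix of the order is regular, and Theorem \ref{thm:cycle} and Lemma \ref{lem:far} apply.
\end{proof}

\section{Discussion}

Balanced bidding is always a few well-chosen updates away from the VCG equilibrium, but bidders who update at random can miss it for an exponentially long time. The lower bound is asymptotic, and we have not optimized its constants. It concerns stability and not welfare: the contenders have nearly equal values, so every allocation along the cycle is nearly efficient.

Our construction uses three different ratios between consecutive click-through rates, which suggests the following question.

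\begin{open}
Does the random dynamic converge in polynomial time when the click-through rates form a geometric sequence?
\end{open}

It also remains to determine the exact exponent between the bounds of Theorems \ref{thm:main} and \ref{thm:upper}, and the worst-case convergence time of the restricted rule of \cite{CDE07}.

\appendix

\section{Lower Bound on Convergence Time}\label{app:lower}

\begin{proof}[Proof of Lemma \ref{lem:step}]
Let $w$ be the contender's value, $b$ its new bid, and $u=\rho_r(w-q_r)=\rho_{r+1}(w-b)$. Rank $0$ is free, so $u\ge w\ge1$. Hence $w-q\ge1/\rho_m$ for both $q=q_r$ and $q=b$. Since $0\le w-1\le(1-e^{-\kappa})/\rho_m$, both choices satisfy
\[
e^{-\kappa}(w-q)\le1-q\le w-q .
\]
For (a), there is nothing to prove if $q_j\ge1$. Otherwise
\[
e^{\kappa g(r)}=\rho_r(1-q_r)\ge e^{-\kappa}u\ge e^{-\kappa}\rho_j(1-q_j)=e^{\kappa(g(j)-1)} .
\]
For (b), we have $w-b=e^{-\kappa d(r)}(w-q_r)$. Therefore
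\[
1-b=e^{-\kappa d(r)}(1-q_r)-\big(1-e^{-\kappa d(r)}\big)(w-1)\le e^{-\kappa d(r)}(1-q_r),
\]
and also
\[
1-b\ge e^{-\kappa}(w-b)\ge e^{-\kappa(d(r)+1)}(1-q_r).
\]
Part (c) is the last inequality of \eqref{eq:basic}. For (d), parts (b) and (a) give
\[
z'\le S(r+1)-g(r)+1\le S(m)-g(j)+2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:random}]
We show that each of the three properties fails with probability at most $2^{-R}$ for the blocks starting at a given position. The lemma then follows from a union bound.

A block of length $N$ misses some contender with probability at most $m(1-1/m)^{N}\le me^{-m}\le2^{-R}$.

For (R2) it suffices to consider the longest block. Each of its at most $102R$ terms is a repeat with conditional probability at most $102R/m$. So the number of repeats is dominated by a binomial variable with mean $(102R)^2/m\le0.105R$. This variable reaches $R$ with probability at most $(0.105\,e)^R\le2^{-R}$.

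For (R3), the $50R$ pairs are independent, and each is a descent with probability $(1-1/m)/2\ge0.49$. By Hoeffding's inequality, there are fewer than $20R$ descents with probability at most $\exp\big(-2(4.5R)^2/(50R)\big)=e^{-0.81R}\le2^{-R}$.
\end{proof}

\end{document}
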